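# Exact self-consistent vortex dipole precession in a Rashba Fermi superfluid at arbitrary Zeeman field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct closed-form solutions of the time-dependent Bogoliubov–de Gennes (BdG) equations for a two-dimensional Fermi superfluid with Rashba spin-orbit (SO) coupling $\lambda$ and arbitrary Zeeman field $h$. The gap equation holds exactly at all times. For an attraction diagonal in momentum, we find pure states whose gap function contains a vortex dipole that precesses rigidly and never decays. At weak coupling its angular velocity is $2\sqrt{\lambda^2k_F^2+h^2}$. For a contact attraction with a stationary gap $\Delta$, rigid rotation is impossible. A vortex and an antivortex of the pair wavefunction can nevertheless orbit on an exact circle at constant angular velocity. At positive chemical potential the allowed frequencies include a band below $2\Delta$ that is absent without SO coupling. Both families extend into the topological regime.

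***Introduction*** A Cooper pair has an internal wavefunction that can be set in motion. Rashba coupling mixes its singlet and triplet components even when the atoms interact only in the $s$-wave channel [1]. Adding a Zeeman field can make the two-dimensional gas a topological superfluid [2,3], and two-dimensional SO coupling has been realised with fermionic atoms [4]. Exact solutions for the pairing dynamics with both fields present are therefore of interest.

Toikka [5] proposed that Rashba coupling makes a vortex dipole in the gap function precess. That calculation is restricted to $h=0$. It covers a short time with the gap frozen at its initial value and, as stated there, does not solve the self-consistency conditions exactly. Moreover, the real part of its initial gap [Eq. (A12) of Ref. 5] is a Gaussian, so that gap has a dipolar phase pattern but no zero at finite distance. It remained open whether true phase singularities precess self-consistently, whether the motion lasts, and what happens for $h\neq0$.

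The self-consistent dynamics has otherwise been studied mainly for rotationally symmetric states, which contain no dipole. It is integrable if $h=0$ or $\lambda=0$ [6,8]. When both are nonzero, the available results are numerical, or are asymptotic solutions that satisfy the gap equation only after dephasing [6–8]. We know of no earlier closed-form time-dependent solution that is exactly self-consistent in this case.

Here we give an infinite family of such solutions and prove that it contains vortex dipoles that precess for all time. We build on two known ideas. Oscillations of the condensate can be sorted by symmetry, and need not all appear in the gap [9]. One can also prescribe a mean field and then solve for the occupations that sustain it, as Bernstein, Greene and Kruskal did for plasma waves [10].

***Mean-field description*** We consider translation-invariant states in two dimensions, with $\hbar=1$ and $\lambda\ne0$. In the Nambu basis $\Psi_{\mathbf k}=(c_{\mathbf k\uparrow},c_{\mathbf k\downarrow},c^\dagger_{-\mathbf k\downarrow},-c^\dagger_{-\mathbf k\uparrow})^{\rm T}$, the BdG matrix for singlet pairing is

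$$
H=\tau_z\left[\xi+\lambda(k_x\sigma_x-k_y\sigma_y)\right]-h\sigma_z+\tau_x\,{\rm Re}\,\Delta-\tau_y\,{\rm Im}\,\Delta .\tag{1}
$$

Here $\xi=k^2/2m-\mu$, and $\tau_i$ and $\sigma_i$ are Pauli matrices in particle-hole and spin space. The density matrix $\Gamma_{ij}(\mathbf k,t)=\langle\Psi_j^\dagger\Psi_i\rangle$ obeys

$$
i\partial_t\Gamma=[H,\Gamma],\qquad 0\le\Gamma\le1,\qquad \Gamma(-\mathbf k)=1-\tau_y\sigma_y\Gamma(\mathbf k)^{\rm T}\tau_y\sigma_y .\tag{2}
$$

The last two conditions express Fermi statistics. The state is pure if $\Gamma^2=\Gamma$.

The pair wavefunction is $F(\mathbf k,t)=\Gamma_{13}=\langle c_{-\mathbf k\downarrow}c_{\mathbf k\uparrow}\rangle$. We treat two self-consistency conditions:

$$
\Delta(\mathbf k,t)=-\tfrac G2\left[F(\mathbf k,t)+F(-\mathbf k,t)\right],\tag{3a}
$$

$$
\Delta(t)=-G_0\int\!\frac{d^2k}{(2\pi)^2}F(\mathbf k,t).\tag{3b}
$$

Equation (3a), with $G>0$, describes the momentum-diagonal attraction of Ref. [5]. Equation (3b) describes the contact attraction of Refs. [6–8].

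Up to normalisation, the gap function of Ref. [5] is $-GF(\mathbf k,t)$. Its odd part cancels from the second-quantised singlet Hamiltonian, which is why only the even part appears in Eq. (3a). Appendix D shows that exact rigid precession also occurs if the odd part acts as a triplet mean field.

As in Ref. [5], we look for vortices in the Fourier transform

$$F(\mathbf r,t)=\int\!\frac{d^2k}{(2\pi)^2}\,e^{i\mathbf k\cdot\mathbf r}F(\mathbf k,t),$$

where $\mathbf r=r(\cos\theta,\sin\theta)$ is the separation of the two atoms. A vortex or antivortex is an isolated zero with phase winding $+1$ or $-1$.

***Local spin-frame*** Write $\mathbf k=k(\cos\varphi,\sin\varphi)$, $a=\lambda k$ and $R^2=a^2+h^2$. From now on we replace each matrix $X$ by $e^{-i\varphi\sigma_z/2}Xe^{i\varphi\sigma_z/2}$, which leaves $F$ unchanged. The five matrices

$$\boldsymbol\gamma=(\tau_x\sigma_z,\ \tau_y\sigma_z,\ \tau_z\sigma_z,\ -\sigma_y,\ -\sigma_x)$$

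anticommute and square to one. For real $\Delta$,

$$
H=-i\left(\xi\gamma_1\gamma_2+\Delta\gamma_2\gamma_3+a\gamma_3\gamma_4+h\gamma_4\gamma_5\right).\tag{4}
$$

We expand $\Gamma=\frac12+S+\frac12\mathbf v\cdot\boldsymbol\gamma$, where $S$ is a real combination of the ten bilinears $i\gamma_i\gamma_j$. Fermi statistics makes $S$ even and $\mathbf v$ odd under $\mathbf k\to-\mathbf k$ (Appendix A). The part $S$ corresponds to the ten variables used in Refs. [6,8]. A related $SO(5)$ pseudospin appears for triplet superfluids in Ref. [11].

The dipole resides in $\mathbf v$, because

$$F=S_{13}+\tfrac12(v_1-iv_2).$$

Both gap equations involve only $S$. The equation of motion also splits exactly, into $i\partial_tS=[H,S]$ and

$$
\partial_t\mathbf v=2L\mathbf v,\qquad
L=\begin{pmatrix}0&-\xi&0&0&0\\ \xi&0&-\Delta&0&0\\0&\Delta&0&-a&0\\0&0&a&0&-h\\0&0&0&h&0\end{pmatrix}.\tag{5}
$$

Thus $\mathbf v$ has no effect on $\Delta$, whatever its amplitude and whatever the value of $h$.

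***Solution of the BdG equations*** Let $\Delta(k)$ be real, isotropic and stationary. On the components $(v_2,v_4)$, the matrix $-L^2$ reduces to

$$
M=\begin{pmatrix}\xi^2+\Delta^2&-a\Delta\\-a\Delta&R^2\end{pmatrix}.\tag{6}
$$

Its eigenvalues $\nu_+^2\ge\nu_-^2$, with $\nu_\pm\ge0$, solve

$$
(\nu^2-\xi^2)(\nu^2-R^2)=\Delta^2(\nu^2-h^2).\tag{7}
$$

The quasiparticle energies are $\nu_+\pm\nu_-$. For each of the four signed values $\nu\in\{\pm\nu_+,\pm\nu_-\}$, let $(\cos\alpha,\sin\alpha)$ be the eigenvector of $M$ with eigenvalue $\nu^2$. Define

$$
\mathbf p=(0,\cos\alpha,0,\sin\alpha,0),\qquad
\mathbf q=\frac{L\mathbf p}{\nu}=\frac1\nu(-\xi\cos\alpha,\,0,\,\Delta\cos\alpha-a\sin\alpha,\,0,\,h\sin\alpha).
$$

For each branch $b=\pm$, let $\Sigma_b=-i(\mathbf p\cdot\boldsymbol\gamma)(\mathbf q\cdot\boldsymbol\gamma)$, evaluated at $\nu=\nu_b$. Our solution is

$$
\Gamma=\frac12-\frac12\sum_bs_b\Sigma_b+\frac12\sum_\nu\eta_\nu\,(\mathbf p\cos\chi_\nu+\mathbf q\sin\chi_\nu)\cdot\boldsymbol\gamma,\qquad \chi_\nu=2\nu t-\varphi+\delta_\nu .\tag{8}
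$$

The occupations $s_b$, amplitudes $\eta_\nu$ and phases $\delta_\nu$ are real functions of $k$. Equation (8) satisfies all of Eq. (2) provided

$$
\sum_b\sqrt{s_b^2+(|\eta_{\nu_b}|+|\eta_{-\nu_b}|)^2}\le1 .\tag{9}
$$

It is pure if only one $\eta_\nu$ and the corresponding $s_b$ are nonzero, with $s_b^2+\eta_\nu^2=1$. The BdG vacuum has $s_+=1$, with all other occupations and amplitudes zero.

The pair wavefunction is

$$
F(\mathbf k,t)=f_0(k)-\frac12\sum_\nu\eta_\nu\cos\alpha\left[\frac\xi\nu\sin\chi_\nu+i\cos\chi_\nu\right],\qquad f_0=-\frac12\sum_bs_b\frac{\partial\nu_b}{\partial\Delta}.\tag{10}
$$

Only $f_0$ enters Eqs. (3), so self-consistency at one time implies self-consistency at all times. In real space,

$$
F(\mathbf r,t)=F_0(r)+{\rm Re}\,(Ae^{-i\theta})-i\,{\rm Im}\,(Be^{-i\theta}),\tag{11}
$$

where $F_0=\int\frac{k\,dk}{2\pi}J_0(kr)f_0(k)$ and

$$
\begin{pmatrix}A\\B\end{pmatrix}=\sum_\nu\int_0^\infty\frac{k\,dk}{4\pi}\,J_1(kr)\,\eta_\nu\cos\alpha\;e^{i(2\nu t+\delta_\nu)}\begin{pmatrix}1\\ \xi/\nu\end{pmatrix}.\tag{12}
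$$

***Discussion*** We now draw three consequences, proved in Appendices B and C.

*(i) Rigid precession.* Consider Eq. (3a). Fix $\Omega=2\nu>0$ with $\nu\neq|h|$, and define

$$
\Delta_\Omega(k)^2=\frac{(\nu^2-\xi^2)(\nu^2-R^2)}{\nu^2-h^2},\qquad
s_\Omega(k)=\frac\Omega G\left[1+\frac{a^2(h^2-\xi^2)}{(\nu^2-h^2)^2}\right].\tag{13}
$$

Let $K$ be any closed interval of momenta $k>0$ on which $\Delta_\Omega^2>0$ and $|s_\Omega|<1$. On $K$, take $\Delta=\Delta_\Omega>0$ and excite only the mode $\nu$, with $s_b=s_\Omega$, $\eta=\sqrt{1-s_\Omega^2}$ and $\delta=0$. Outside $K$, take the normal Fermi sea.

This is an exact, pure, self-consistent solution. On $K$ its gap function is

$$
-GF(\mathbf k,t)=\Delta_\Omega+\frac G2\eta\cos\alpha\left[\frac\xi\nu\sin(\Omega t-\varphi)+i\cos(\Omega t-\varphi)\right],\tag{14}
$$

with $\cos^2\alpha=\Omega(\nu^2-R^2)/[Gs_\Omega(\nu^2-h^2)]$. The whole pattern rotates rigidly at $\Omega$. The integrated gap is constant, in contrast with the transient superfluid of Ref. [5]. The profile is also necessary: for a real, isotropic, stationary gap, a dipolar component can rotate rigidly at $\Omega$ only where $\Delta^2=\Delta_\Omega^2$.

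Such solutions exist for every $G>0$, $\lambda\ne0$ and $h$, provided the normal gas has a Fermi circle, that is, $|\xi|=R$ at some $k_F>0$. An interval $K$ around $k_F$ is allowed for every $\Omega$ sufficiently close to, but different from,

$$
\Omega_F=2\sqrt{\lambda^2k_F^2+h^2}.\tag{15}
$$

As $G\to0$, such an interval requires $\Omega=\Omega_F+O(G)$. At $h=0$, $\Omega_F$ is the chiral spin resonance frequency of the free Rashba gas [12].

For sufficiently narrow $K$, a disc around $\mathbf r=0$ contains exactly one vortex and one antivortex. They lie on opposite sides of the origin, on the rotating line $\theta=\Omega t$ (mod $\pi$). As $K$ shrinks, their radii tend to the first roots of

$$
J_0(k_Fr)=\pm\kappa J_1(k_Fr),\qquad \kappa=\left.\frac{G\eta\cos\alpha}{2\Delta_\Omega}\right|_{k_F}.\tag{16}
$$

For $|h|>|\mu|$, the BdG matrix of this solution is gapped and meets the topological criterion $h^2>\mu^2+\Delta(0)^2$ [3].

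*(ii) Uniform orbits for a contact attraction.* Now consider Eq. (3b), with constant $\Delta>0$. At fixed $\nu$, Eq. (7) is a cubic in $k^2$ and has at most three roots. No dipolar component can therefore rotate rigidly. The vortex cores, however, can still move uniformly.

Suppose that $F_0$ has a simple zero at $r_0>0$. Let $\Omega=2\nu>0$ be such that Eq. (7) has two simple roots $k_1,k_2>0$ with $J_1(k_jr_0)\neq0$. Assume that $|s_+|+|s_-|$ stays below a constant less than one near these roots. Then, for small $w>0$ and sufficiently small $\epsilon>0$, the amplitudes can be chosen so that

$$
F(r_0,\theta,t)=-4i\epsilon w\,\frac{wt-\sin wt}{(wt)^3}\,\sin(\Omega t-\theta).\tag{17}
$$

At every time, a fixed annulus around $r_0$ contains exactly two zeros. They are a vortex and an antivortex, located at

$$
\mathbf r(t)=\pm r_0(\cos\Omega t,\ \sin\Omega t).\tag{18}
$$

The amplitude (17) falls as $t^{-2}$, while the gap stays constant and the orbit remains exact.

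Mixed states meeting these hypotheses exist for all $\lambda\neq0$, $h$, $\mu$ and $\Delta>0$ with $h^2\ne\mu^2+\Delta^2$, and so on both sides of the topological transition. In any bounded range, all but finitely many frequencies above $2\nu_+(0)$ can be reached. For $\mu>0$ the same holds in a band below $2\Delta$.

This slow band is due to Rashba coupling. At $\lambda=0$, Eq. (5) splits into two blocks, and $F$ then has no nonzero frequency below $2\Delta$.

*(iii) Late times without tuning.* Keep the contact attraction and the simple zero $r_0$. Take any amplitudes $\eta_{\pm\nu_b}e^{i\delta}$ on one branch that obey Eq. (9), are smooth, and have compact support in $k>0$. Suppose that $\nu_b>0$ on this support and has a single critical point $k_*$ there, which is nondegenerate. Assume also that $J_1(k_*r_0)\ne0$ and $|\eta_{\nu_b}(k_*)|\neq|\eta_{-\nu_b}(k_*)|$.

At all late times, an annulus around $r_0$ then contains exactly one vortex and one antivortex. Their axis makes the angle

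$$
\Theta(t)=\pm2\nu_b(k_*)\,t+O(1),\tag{19}
$$

with the sign of the larger amplitude. At a given background gap, the mean precession rate is thus independent of the shape of the excitation.

The sign of $\lambda$ alone does not fix the sense of rotation, since conjugation by $\sigma_z$ reverses $\lambda$ and leaves $F$ unchanged. The sense depends on the preparation. For example, tilting all spins of a stationary state by a small angle $\vartheta$ gives, to first order,

$$
\eta_{\pm\nu_b}=\frac\vartheta2\,s_b\sin\alpha\left(\frac h{\nu_b}\pm1\right).\tag{20}
$$

The resulting dipolar amplitude is proportional to $\sin\alpha\cos\alpha\propto\lambda\Delta$, and the favoured sense is set by the sign of $h$. In this protocol, Rashba coupling creates the dipole and the Zeeman field selects its direction of rotation.

***Conclusions*** Vortex dipole precession occurs in exact, self-consistent solutions of the BdG equations, lasts for all time, and survives an arbitrary Zeeman field. It is rigid and undamped for a momentum-diagonal attraction. For a contact attraction the dipolar amplitude dephases, but the cores can keep an exact circular orbit.

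These are mean-field results for an explicit family of states. We have not solved the general initial-value problem at $h\ne0$, nor studied stability against perturbations that change the gap. The vortices here, like those of Ref. [5], lie in the relative coordinate of a pair. They bind no Majorana modes, so braiding would require vortices in the centre-of-mass coordinate.

## Appendix A: The closed-form solution and self-consistency

### 1. Separation by parity

The last condition in Eq. (2) follows from $(\Psi_{-\mathbf k}^\dagger)^{\rm T}=\tau_y\sigma_y\Psi_{\mathbf k}$ and the anticommutation relations. In the local spin-frame it reads

$$
\Gamma(\varphi+\pi)=1-\tau_y\sigma_x\Gamma(\varphi)^{\rm T}\tau_y\sigma_x .\tag{A1}
$$

The map $X\mapsto\tau_y\sigma_xX^{\rm T}\tau_y\sigma_x$ fixes each $\gamma_i$ and reverses the order of products. It therefore changes the sign of each bilinear. Hence Eq. (A1) says that $S$ is even and $\mathbf v$ is odd. The remaining component of $\Gamma-\frac12$, along the identity, is conserved, and we set it to zero.

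Equation (4) follows from

$$
-i\gamma_1\gamma_2=\tau_z,\quad -i\gamma_2\gamma_3=\tau_x,\quad -i\gamma_3\gamma_4=\tau_z\sigma_x,\quad -i\gamma_4\gamma_5=-\sigma_z .
$$

A complex gap only adds the bilinear $\tau_y=-i\gamma_3\gamma_1$.

The commutator of two bilinears is a combination of bilinears. For $i\neq j$, we also have $[\gamma_i\gamma_j,\gamma_l]=2\delta_{jl}\gamma_i-2\delta_{il}\gamma_j$. This proves the splitting and Eq. (5). Among the sixteen basis matrices, only $\tau_x,\tau_y,\gamma_1,\gamma_2$ have a $(1,3)$ entry, which gives $F=S_{13}+(v_1-iv_2)/2$.

### 2. Verification of Eq. (8)

We omit the isolated momenta at which $\nu_-=0$. The vectors $\mathbf p_\pm,\mathbf q_\pm$ are orthonormal and satisfy $L\mathbf p=\nu\mathbf q$ and $L\mathbf q=-\nu\mathbf p$. Therefore

$$L=\sum_b\nu_b(\mathbf q_b\mathbf p_b^{\rm T}-\mathbf p_b\mathbf q_b^{\rm T}),\qquad H=\nu_+\Sigma_++\nu_-\Sigma_-.$$

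The $\Sigma_b$ commute and square to one, so the even part of Eq. (8) is stationary. Each odd term solves Eq. (5) and changes sign under $\varphi\to\varphi+\pi$.

Let $\mathbf v_b$ be the component of $\mathbf v$ in the plane of $\mathbf p_b$ and $\mathbf q_b$. Since $\mathbf v_b\cdot\boldsymbol\gamma$ anticommutes with $\Sigma_b$,

$$
(-s_b\Sigma_b+\mathbf v_b\cdot\boldsymbol\gamma)^2=s_b^2+|\mathbf v_b|^2 .
$$

This gives the purity criterion. With the triangle inequality, it also shows that Eq. (9) implies $0\le\Gamma\le1$.

The $(1,3)$ entry of $\Sigma_b$ is $p_2q_3=\cos\alpha\,(\Delta\cos\alpha-a\sin\alpha)/\nu_b$. By first-order perturbation theory for $M$, this equals $\partial\nu_b/\partial\Delta$, which proves Eq. (10). Equations (6) and (7) give

$$
\frac{\partial\nu}{\partial\Delta}=\frac{\Delta(\nu^2-h^2)}{\nu\,(2\nu^2-{\rm tr}M)},\qquad \cos^2\alpha=\frac{\nu^2-R^2}{2\nu^2-{\rm tr}M}.\tag{A2}
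$$

For $a\Delta\ne0$ the eigenvalues of $M$ are distinct, and we may choose $\cos\alpha>0$. Equation (11) follows from

$$\int\frac{d\varphi}{2\pi}\,e^{ikr\cos(\varphi-\theta)}e^{\pm i\varphi}=iJ_1(kr)e^{\pm i\theta}.$$

### 3. Gap equations

Equation (3a) becomes $\Delta=-Gf_0$. For Eq. (3b) we use the standard renormalisation in terms of the two-body binding energy $E_B$ [13]:

$$
\int\!\frac{d^2k}{(2\pi)^2}\left[\frac1{2\Delta}\sum_bs_b\frac{\partial\nu_b}{\partial\Delta}-\frac1{k^2/m+E_B}\right]=0 .\tag{A3}
$$

The integral converges if $s_+=1$ and $s_-=0$ at large $k$. It depends on $E_B$ through the additive term $(m/4\pi)\ln E_B$. Each such background therefore solves the gap equation for exactly one $E_B>0$. Neither gap equation contains $\eta_\nu$ or $\delta_\nu$.

### 4. Spin tilt

In the local frame, the laboratory $\sigma_x$ equals $-\mathbf n\cdot\boldsymbol\gamma$, with $\mathbf n=(0,0,0,\sin\varphi,\cos\varphi)$. A tilt changes $\Gamma$ by $-\frac{i\vartheta}2[\sigma_x,\Gamma]$ to first order. This produces

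$$
\mathbf v=-\vartheta\sum_bs_b(\mathbf q_b\mathbf p_b^{\rm T}-\mathbf p_b\mathbf q_b^{\rm T})\mathbf n=\vartheta\sum_bs_b\sin\alpha\left[\frac h{\nu_b}\mathbf p_b\cos\varphi-\mathbf q_b\sin\varphi\right].
$$

Comparison with Eq. (8) at $t=0$ and $\delta_\nu=0$ gives Eq. (20).

## Appendix B: Rigid precession

### 1. Self-consistency and existence

With $\Delta=\Delta_\Omega$, Eq. (7) holds throughout $K$, so $\nu$ is one of $\nu_\pm$. Substitution gives

$$
2\nu^2-{\rm tr}M=(\nu^2-R^2)+\frac{a^2(\nu^2-\xi^2)}{\nu^2-h^2}=(\nu^2-h^2)\frac{Gs_\Omega}{\Omega}.
$$

Equation (A2) then yields the stated $\cos^2\alpha$, together with $\partial\nu/\partial\Delta=2\Delta/(Gs_\Omega)$. Hence $-Gf_0=\Delta$, as required. Outside $K$, the Fermi sea is pure and stationary, with $F=\Delta=0$.

Conversely, Eq. (5) has only the frequencies $0$ and $\pm2\nu_\pm(k)$. A component varying as $e^{\pm i(\varphi-\Omega t)}$ thus requires Eq. (7) with $\nu=\Omega/2$ almost everywhere on its support. This proves the necessity statement in (i). It also proves the absence of rigid rotation in (ii), since the cubic has the nonzero leading coefficient $\lambda^2/4m^2$.

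At $k_F$, put $y=\nu^2-R^2$. Since $\xi^2=R^2$ there,

$$
\Delta_\Omega^2=\frac{y^2}{y+a^2},\qquad s_\Omega=\frac\Omega G\left[1-\frac{a^4}{(y+a^2)^2}\right].
$$

Both conditions on $K$ hold at $k_F$ for all small $y\ne0$, and by continuity they hold nearby. As $G\to0$, they force $y=O(G)$.

If $|h|>|\mu|$, the equation $\xi^2=R^2$ is a quadratic in $k^2$ with exactly one positive root. A zero eigenvalue of $H$ requires $\nu_+=\nu_-$, and hence both $a\Delta=0$ and $\xi^2+\Delta^2=R^2$. The first condition fails on $K$ and the second fails outside $K$. So $H$ is gapped, and $\Delta(0)=0$ gives the topological criterion.

### 2. Counting the vortices

Let $z=k_Fr$ and $\chi=\Omega t-\theta$, and divide $-GF(\mathbf r,t)$ by $\Delta_\Omega(k_F)\int_Kk\,dk/2\pi$. As $K$ shrinks to $k_F$, the result converges on compact sets, together with its first derivatives, to

$$
Z=J_0(z)-\kappa J_1(z)\cos\chi+i\kappa\frac\xi\nu J_1(z)\sin\chi .\tag{B1}
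$$

Here $\kappa>0$ and $\xi=\xi(k_F)\ne0$.

Let $j_n$ be the positive zeros of $J_1$. For $0<z<j_1$ we have $J_1>0$, so ${\rm Im}\,Z$ vanishes only at $\sin\chi=0$. The origin is not a zero. The function

$$
\rho(z)=\frac{J_0(z)}{J_1(z)}=\frac2z+\sum_{n\ge1}\frac{2z}{z^2-j_n^2}
$$

has $\rho'<0$ on $(0,j_1)$ and runs from $+\infty$ to $-\infty$. So $Z$ has exactly two zeros there: one at $\chi=0$, $\rho=\kappa$, and one at $\chi=\pi$, $\rho=-\kappa$. At these zeros,

$$
\frac{\partial({\rm Re}\,Z,{\rm Im}\,Z)}{\partial(z,\theta)}=-\kappa\frac\xi\nu J_1^2\,\rho'\cos\chi .
$$

The two Jacobians are nonzero and have opposite signs, so the windings are $+1$ and $-1$.

Fix a closed disc $z\le z_*<j_1$ with both zeros in its interior. Nondegenerate zeros persist under $C^1$-small perturbations, and no new zeros appear in this disc. The count therefore holds for every sufficiently narrow $K$. The zeros stay on the line $\sin\chi=0$, because the exact ${\rm Im}\,F$ is $\sin\chi$ times a function of $r$ that is nonzero for $0<z\le z_*$.

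## Appendix C: Contact attraction

### 1. The exact orbit

Since $k_j$ is a simple root of Eq. (7), $\omega=2\nu(k)$ is a local coordinate near $k_j$ on the corresponding branch. Denote its inverse by $k_j(\omega)$, and put $\xi_j=\xi(k_j(\omega))$. Choose $w$ so small that, for $|\omega-\Omega|\le w$, the two momentum intervals are disjoint, $J_1(kr_0)\ne0$ on them, and the bound on $|s_+|+|s_-|$ holds.

Let $u(x)=(1-|x|/w)^2$ for $|x|\le w$, and $u=0$ otherwise. On the $j$th interval, set $\delta=0$ and define $\eta$ by

$$
\frac k{4\pi}J_1(kr_0)\,\eta\cos\alpha\left|\frac{dk}{d\omega}\right|=(-1)^j\,\frac{\epsilon\,\omega\,u(\omega-\Omega)}{2(\xi_2-\xi_1)}.\tag{C1}
$$

All other amplitudes are zero. Then $\eta=O(\epsilon)$ uniformly, so Eq. (9) holds for small $\epsilon$.

In Eq. (12), the two intervals cancel in $A(r_0,t)$. In $B(r_0,t)$, their difference cancels the denominator of Eq. (C1). Thus

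$$
A(r_0,t)=0,\qquad B(r_0,t)=\epsilon\,e^{i\Omega t}\hat u(t),\qquad \hat u(t)=\int u(x)e^{ixt}dx=4w\frac{wt-\sin wt}{(wt)^3}.
$$

This proves Eq. (17). Note that $\hat u(t)>0$ for every real $t$, with $\hat u(0)=2w/3$.

Choose a closed annulus around $r_0$ on which $F_0'\neq0$. We have $|\partial_rA|\le C\epsilon$ with $C$ independent of $t$. For small $\epsilon$, ${\rm Re}\,F$ is therefore strictly monotonic in $r$ on the annulus, and it vanishes exactly on $r=r_0$.

On that circle, Eq. (17) vanishes only at $\theta=\Omega t$ and $\theta=\Omega t+\pi$. The Jacobian there is $\epsilon\hat u(t)\cos(\Omega t-\theta)\,\partial_r{\rm Re}\,F$. It is nonzero and has opposite signs at the two points. This proves Eq. (18) and the winding numbers.

### 2. The hypotheses can be met

*Background.* Take $s_-=0$, with $s_+=s_c\in(0,1)$ for $k<k_c$ and $s_+=1$ for $k>k_c$. Choose $k_c$ above the momenta to be excited. Equation (A3) fixes $E_B$.

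For $h^2\ne\mu^2+\Delta^2$, the function $g(k)=\partial\nu_+/\partial\Delta$ is smooth in $k^2$, and smooth in $k^{-2}$ at infinity. Its Fourier transform and the derivatives of that transform therefore decay faster than any power of $r$. Integrating the remaining contribution from $k<k_c$ by parts gives

$$
F_0=\frac{(1-s_c)k_cg(k_c)}{4\pi r}J_1(k_cr)+O(r^{-5/2}),\qquad
F_0'=-\frac{(1-s_c)k_c^2g(k_c)}{4\pi r}J_2(k_cr)+O(r^{-5/2}).
$$

Equation (A2) shows that $g(k_c)>0$, since $\nu_+^2\ge R^2>h^2$. The large-argument forms of $J_1$ and $J_2$ then show that $F_0$ has infinitely many simple zeros. Any one of them can serve as $r_0$.

*Frequencies.* Both $\nu_\pm$ tend to infinity with $k$, and $\nu_+>\nu_-$. So every $\nu>\nu_+(0)$ is attained at two different momenta.

For $\mu>0$, let $k_\mu=\sqrt{2m\mu}$, where $\xi=0$. There $\nu_-<\Delta$, because $M_{11}=\Delta^2$ and $M_{12}\ne0$.

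- If $h\neq0$, then $\det(M-h^2)=-a^2h^2<0$ at $k_\mu$, so also $\nu_-(k_\mu)<|h|$. Since $\nu_-(0)\ge\min(|h|,\Delta)$, every $\nu$ between $\nu_-(k_\mu)$ and $\min(|h|,\Delta)$ is attained on both sides of $k_\mu$.
- If $h=0$, then $\nu_-(k_\mu)=0$ and $\nu_->0$ at all other $k>0$. Every sufficiently small $\nu>0$ is again attained on both sides.

In both cases there is a band of frequencies $\Omega=2\nu$ below $2\Delta$.

It remains to exclude multiple roots and zeros of $J_1(kr_0)$. The functions $\nu_\pm$ are nonconstant and algebraic, so they have finitely many critical values. The function $J_1(kr_0)$ has finitely many zeros below $k_c$. Only finitely many frequencies are therefore lost.

### 3. Late times

Differentiating Eq. (7) shows that a critical point satisfies

$$\xi(R^2-\nu^2)=m\lambda^2(\nu^2-\xi^2).$$

In particular, $\xi(k_*)\ne0$. Write $\nu_*=\nu_b(k_*)$. The method of stationary phase, applied to Eq. (12), gives uniformly on the annulus

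$$
B=t^{-1/2}J_1(k_*r)\,\beta(t)+O(t^{-3/2}),\qquad \beta(t)=\beta_+e^{2i\nu_*t}+\beta_-e^{-2i\nu_*t}.
$$

Here $|\beta_\pm|=C'|\eta_{\pm\nu_b}(k_*)|$, with a common constant $C'>0$. The quantities $A$, $\partial_rA$ and $\partial_rB$ are all $O(t^{-1/2})$.

For large $t$, the equation ${\rm Re}\,F=0$ thus defines a single closed curve $r=\tilde r(\theta,t)$ in the annulus. Both $\tilde r-r_0$ and $\partial_\theta\tilde r$ are $O(t^{-1/2})$. Along this curve,

$$
t^{1/2}\,{\rm Im}\,F=-J_1(k_*r_0)\,{\rm Im}\left[\beta(t)e^{-i\theta}\right]+O(t^{-1/2}),
$$

and the same estimate holds for the $\theta$ derivative.

Since $|\beta_+|\ne|\beta_-|$, the function $\beta(t)$ stays away from zero. There are therefore exactly two zeros, with opposite slopes along the curve and hence opposite windings. They lie at $\theta=\arg\beta+O(t^{-1/2})$ and $\theta=\arg\beta+\pi+O(t^{-1/2})$. Factoring the larger term out of $\beta(t)$ gives Eq. (19).

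## Appendix D: Solution with a triplet mean field

The momentum-diagonal model can also be read with the whole function $-GF(\mathbf k,t)$ multiplying $c^\dagger_{\mathbf k\uparrow}c^\dagger_{-\mathbf k\downarrow}$. Then $H$ gains the term $-\frac G2(v_1\gamma_1+v_2\gamma_2)$. We obtain a pure, rigidly rotating solution from two disjoint thin shells near $k_F$, with the Fermi sea elsewhere.

On the first shell, which contains $k_F$, take $\mathbf v=0$, $s_+=1$ and $s_-=0$. The gap equation is

$$G(\nu_+^2-h^2)=2\nu_+(\nu_+^2-\nu_-^2).$$

Near $k_F$, the left side is larger at $\Delta=0$ and smaller at large $\Delta$. We take the smallest positive root $\Delta(k)$. As the shell narrows, the normalised $F_0$ tends to $J_0(k_Fr)$ in $C^1$ on compact sets. It therefore has a simple zero $r_0$ near the first zero of $J_0(k_Fr)$.

On the second shell, take

$$\Gamma=\tfrac12(1+v_1\gamma_1+v_2\gamma_2+n\tau_z),$$

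for which $\Delta=0$. The matrices $(\gamma_1,\gamma_2,\tau_z)$ obey the Pauli algebra and commute with both the Rashba and the Zeeman term. The vector $(v_1,v_2,n)$ consequently precesses about its third axis at frequency $2\xi+Gn$. If $|\Omega-2\xi|<G$ on this shell, an exact solution is

$$
n=\frac{\Omega-2\xi}G,\qquad v_1+iv_2=\sqrt{1-n^2}\;e^{i(\Omega t-\varphi)} .
$$

Since $2|\xi(k_F)|=\Omega_F$, the allowed values of $|\Omega|$ again lie near Eq. (15).

The total pair wavefunction is

$$
F=F_0(r)+iD(r)e^{i(\theta-\Omega t)},\qquad D(r)=\int\frac{k\,dk}{4\pi}J_1(kr)\sqrt{1-n^2},
$$

where the integral runs over the second shell. If that shell is thin enough, $D$ is positive near $r_0$ and small in $C^1$.

An annulus around $r_0$ then contains exactly two zeros, at $\theta-\Omega t=\pm\pi/2$ and $F_0=\pm D$. Their Jacobians, $\mp D\,(F_0'\mp D')$, have opposite signs. They form a rigidly precessing vortex dipole for any $h$.
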